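# QCD in magnetic field beyond one loop, slow gluons and the saturation of center stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Wilson-line potential of $SU(N)$ gauge theory on $\mathbb R^3\times\mathbb S^1$ in a strong magnetic field, at next-to-leading order in the coupling and to all orders in $g^2|eB|$. The result is gauge invariant. It holds for any fermion mass and representation, and for thermal and spatial circles. The lowest Landau level, which enhances the fermion term of the potential, also changes the gluon term. Light fermions make one gluon polarization massive. Heavy fermions make it slow, and its contribution then grows linearly with $|eB|$. For heavy periodic adjoint fermions the two enhancements compete. The one-loop potential of Anber and Ünsal predicts that the center-symmetric region grows without bound as the field increases. We find that the growth saturates at $\lfloor N/2\rfloor mL\simeq\ln(1/g^2N)$, and we obtain the phase boundary for every $N$.

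## 1 Introduction

A gluon feels an external magnetic field only through quark loops. In a strong field these loops are large, because the lowest Landau level (LLL) holds $|eB|/2\pi$ states per unit area.

Anber and Ünsal [1] computed the one-loop potential for the Wilson line $\Omega$ in such a field. Its fermion term grows like $|eB|$, while its gluon term is the field-independent Gross–Pisarski–Yaffe (GPY) potential [2]. They concluded that a large enough field lets periodic adjoint fermions of any mass $m$ stabilize the center symmetry.

The required field is exponentially large in $mL$, where $L$ is the circumference. Higher loops, however, contain powers of $g^2|eB|/m^2$. The purpose of this work is to sum these powers and determine the resulting phase boundary.

We take $N_f$ Dirac fermions of charge $e$ in a representation $\mathcal R$, with index $T_{\mathcal R}$ and Casimir $C_{\mathcal R}$. They are periodic ($\eta=+1$) or antiperiodic ($\eta=-1$) in $x_4\sim x_4+L$. The external field lies in the plane $x_\perp=(x_1,x_2)$, that is, $F^{\rm em}_{12}=B$. With $g$ evaluated at the scale $\sqrt{|eB|}$, define

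$$
b=|eB|,\quad \rho=\frac{N_fb}{2\pi},\quad M^2=\frac{g^2T_{\mathcal R}\rho}{\pi},\quad \kappa=\frac{M^2}{6m^2},\quad \lambda=g^2N. \tag{1.1}
$$

We work in the limit

$$
\lambda\to0\quad\text{with } N,\ N_f,\ mL,\ ML\ \text{fixed}. \tag{1.2}
$$

Through order $g^0$ the potential is

$$
\mathcal V=\mathcal V_F+\mathcal V_{\rm gl}+\mathcal V_{\rm int},\qquad
\mathcal V_{\rm gl}=-\frac1{\pi^2L^4}\sum_{n\ge1}\big[1+G(nL)\big]\frac{{\rm tr}_{\rm adj}\Omega^n}{n^4}. \tag{1.3}
$$

Here $\mathcal V_F$, of order $g^{-2}$, is the fermion term of [1]. The new terms $\mathcal V_{\rm int}$ and $G$ are given in (3.11) and (3.12). The one-loop potential corresponds to $G=1$ and $\mathcal V_{\rm int}=0$.

**Thermal compactification and the pressure:** For heavy fermions, $mL\gg1$, the GPY potential is multiplied by $1+\kappa/2$. For massless fermions the pressure at $T=1/L$ is

$$
p=\frac{\pi}{6}\rho\,T^2\dim\mathcal R+(N^2-1)\left[\frac{\pi^2T^4}{90}+\frac{M^2T^2}{2\pi^2}\sum_{n\ge1}\frac{K_2(nM/T)}{n^2}\right]. \tag{1.4}
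$$

**Spatial compactification and saturation:** Take periodic adjoint fermions and set $Z=\lfloor N/2\rfloor mL$. At weak coupling and any fixed $\kappa>0$, the center-symmetric phase ends at

$$
Z^3K_1(Z)=c_N\left(\frac{2m^2}{N_f|eB|}+\frac{\lambda}{12\pi^2}\right)[1+o(1)]. \tag{1.5}
$$

The constant $c_N$ is defined in (4.3) and equals $\pi^4/96$ for even $N$. The second term in parentheses is absent at one loop. It does not decrease as $1/|eB|$, and so it bounds the critical $Z$.

To our knowledge, the holonomy dependence of the potential in a magnetic field has been computed only at one loop [1,3]. At $B=0$, the gauge-invariant treatment of higher loops was developed in [4,5], and we use its ideas. At trivial holonomy, earlier results in a magnetic field include the two-loop LLL pressure [6], a resummed free energy expanded in $g^2|eB|/T^2$ [7], and the two-loop screening mass parameter [8].

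The LLL polarization at trivial holonomy is well known [9,10]. Miransky and Shovkovy [9] identified $1+\kappa$ as a chromo-dielectric constant. Gies [11] found that a two-loop term linear in $B$ dominates the one-loop thermal term in cold QED. Our expansion is organized like the large-$N_f$ expansion [12], with the Landau degeneracy in place of $N_f$.

## 2 Turning on gauge fluctuations in magnetized QCD on $\mathbb R^3\times\mathbb S^1$

The Euclidean Lagrangian is

$$
\mathcal L=\frac1{4g^2}(F^A_{\mu\nu})^2+\bar\psi(\gamma_\mu D_\mu+m)\psi,\qquad D=\partial+iA+ieA^{\rm em}. \tag{2.1}
$$

We use dimensional regularization and drop $L$-independent terms. The background is $A_4=a\cdot H$, so that $\Omega=e^{iLa\cdot H}$. The Cartan generators $H$ and root generators $E_\alpha$ all have squared norm $T_{\mathcal R}$, and $[E_\alpha,E_\alpha^\dagger]=\alpha\cdot H$.

A fermion of weight $w$ has $e^{ip_4L}=\zeta_w\equiv\eta e^{iLw\cdot a}$. A gluon of root $\alpha$ has $k_4=2\pi(n+\xi_\alpha)/L$, where $\xi_\alpha\in[0,1)$ is the fractional part of $L\alpha\cdot a/2\pi$. We write gluon momenta as $k=(k_\perp,q)$ with $q=(k_3,k_4)$, and abbreviate

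$$
\int_q=\frac1L\sum_{k_4}\int\frac{dk_3}{2\pi},\qquad \int_\perp=\int\frac{d^2k_\perp}{(2\pi)^2}.
$$

With $\varphi(y)=yK_1(y)$, the fermion potential of [1] is

$$
\mathcal V_F=\rho\sum_wv(w\cdot a),\qquad
v=-\int_p\ln(p^2+m^2)=\frac1{\pi L^2}\sum_{n\ne0}\frac{\varphi(|n|mL)}{n^2}\,\zeta_w^n. \tag{2.2}
$$

Higher Landau levels add terms suppressed by $e^{-L\sqrt{2b}}$, which are negligible in the limit (1.2).

### 2.1 Which diagrams contribute?

There is a hard scale $\sqrt b$, and there are soft scales $m$, $M$ and $1/L$ that are smaller by a factor $g$. First integrate out the hard gluons and the higher Landau levels. On the soft scale, the LLL is a family of two-dimensional Dirac fermions, $\rho$ per unit transverse area, coupled to $A_3$ and $A_4$.

The hard modes generate operators that are local along $(x_3,x_4)$. Gauge invariance forbids a gluon mass, and chiral symmetry at $m=0$ forbids $\sqrt b\,\bar\psi\psi$. The operators not suppressed by the hard scale are the kinetic terms, $m\bar\psi\psi$, and four-fermion terms. They arise with relative coefficient $g^2$, up to logarithms. Transverse gradients cost $k_\perp^2/b=O(g^2)$.

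Integrating out the LLL therefore gives the soft action

$$
\Gamma[A]=\frac1{4g^2}\int F^2-\rho\int d^2x_\perp\,\ln{\det}_{2d}\big(\gamma_3D_3+\gamma_4D_4+m\big)+O(g^0). \tag{2.3}
$$

Since $\rho=\pi M^2/g^2T_{\mathcal R}$, both displayed terms are of order $1/g^2$. Each soft gluon loop costs $g^2$, whatever the value of $M$.

Through order $g^0$ we thus need three things: the value of the displayed terms, their one-loop determinant, and the value of the $O(g^0)$ term. The first is $\mathcal V_F$. The third comes from one hard gluon crossing one fermion loop. The second and third are both contained in the sum of gluon rings with fermion-loop insertions.

The remainder is $O(g^2)$ times logarithms, with one exception. Hard modes give the Wilson line itself a field-dependent self-energy of order $g^4\sqrt b$. This shifts its eigenphases by $O(g^3)$, and adds to $\mathcal V$ an $O(g)$ term proportional to $\nabla_a\mathcal V_F$. It too vanishes in the limit (1.2).

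### 2.2 The gauge-invariant ring sum

We define $\mathcal V$ as the effective potential of the eigenphases of $\Omega(\mathbf x)$, which are gauge invariant. In Polyakov gauge, where $A_4$ is static and diagonal, they are linear in the field. Their source then does not enter the quadratic action.

That action has the kernel $g^{-2}(k^2\delta_{\mu\nu}-k_\mu k_\nu+\Pi_{\mu\nu})$, where $\Pi$ is the fermion loop with all Landau levels. Cartan charge is conserved, so $\Pi$ is diagonal in the roots and is a matrix on the Cartan gluons.

Contracting a vertex with $k_\mu$ turns it into a difference of inverse propagators. What remains of the loop is the background current along $[E_\alpha,E_\alpha^\dagger]$:

$$
k_\mu\Pi^{\alpha}_{\mu\nu}=\Pi^\alpha_{\nu\mu}k_\mu=-j_\alpha\delta_{\nu4},\qquad j_\alpha=-g^2\,\alpha\cdot\nabla_a\mathcal V_F. \tag{2.4}
$$

For Cartan gluons $j=0$. As in [5], the tensor

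$$
\hat\Pi_{\mu\nu}=\Pi_{\mu\nu}+\frac{j}{k_4}\,\delta_{\mu4}\delta_{\nu4} \tag{2.5}
$$

is transverse.

For $k_4\neq0$, only the components $1,2,3$ fluctuate in Polyakov gauge, so we may replace $\Pi$ by $\hat\Pi$. The full $4\times4$ kernel then has $k$ as a left and right null vector. Its spatial minor is $k_4^2/k^2$ times the product of the other three eigenvalues, namely

$$
k_4^2\,k^4\det(1+\hat\Pi/k^2).
$$

The factor $k_4^2$ cancels against the Faddeev–Popov determinant. The static Cartan modes have a transverse kernel already, and a covariant gauge gives the same result for them. The ring sum is therefore

$$
\mathcal V_{\rm ring}={\rm tr}\int_q\int_\perp\Big[\ln k^2+\tfrac12\,{\rm tr}_{\rm Lorentz}\ln\big(1+\hat\Pi/k^2\big)\Big], \tag{2.6}
$$

where tr runs over gluon colors.

If some eigenvalues of $\Omega$ coincide, we source only the sum of their phases. The corresponding roots have $j_\alpha=0$ and can be treated in a covariant gauge. Then (2.6) holds with their $j_\alpha/k_4$ omitted. This is how the free energy at $\Omega=1$ is evaluated. The limit from distinct eigenvalues differs by a Debye term, as it does at $B=0$ [5]. The bound (3.15) below covers both cases.

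## 3 The lowest Landau level and the sum of rings

For soft momenta, (2.3) shows that $\Pi$ has only the components $c,d\in\{3,4\}$. A transition $w\to w'$ induced by a generator $T^A$ contributes $g^2\rho\,|T^A_{w'w}|^2\pi_{cd}$, where

$$
\pi_{cd}=-\int_p{\rm tr}\big[\gamma_cS(p')\gamma_dS(p)\big]
=-2\int_p\frac{(m^2+p\cdot p')\delta_{cd}-p_cp'_d-p_dp'_c}{(p^2+m^2)(p'^2+m^2)}. \tag{3.1}
$$

Here $p'=p+q$ and $S(p)=(i\gamma\cdot p+m)^{-1}$. Contracting with $q$ gives $q_c\pi_{cd}=\delta_{d4}[v'(w'\cdot a)-v'(w\cdot a)]$, which confirms (2.4).

In $D$ dimensions the trace of the numerator is $Dm^2+(D-2)\,p\cdot p'$. The integral of the $p\cdot p'$ term has the pole $1/[2\pi(2-D)]$. Hence

$$
\pi_{cc}=\frac1\pi-4m^2I_{ww'},\qquad I_{ww'}=\int_p\frac1{(p^2+m^2)(p'^2+m^2)}.
$$

A transverse tensor in two dimensions is fixed by its trace. So $\hat\Pi_{cd}=P\,(\delta_{cd}-q_cq_d/q^2)$, with

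$$
P^{AB}(q)=\Big(M^2+\frac{j_A}{k_4}\Big)\delta^{AB}-4g^2\rho\,m^2\sum_{w,w'}(T^A_{w'w})^*\,T^B_{w'w}\,I_{ww'}(q). \tag{3.2}
$$

A Feynman parameter and Poisson summation give, with $\varphi(0)=1$,

$$
I_{ww'}=\frac1{4\pi}\int_0^1\frac{du}{\Delta}\sum_{n\in\mathbb Z}\varphi\big(|n|L\sqrt\Delta\big)\big(\zeta_we^{iuk_4L}\big)^n,\qquad \Delta=m^2+u(1-u)q^2. \tag{3.3}
$$

As a check, the Cartan block at $q=0$ equals $g^2\nabla_a\nabla_a\mathcal V_F$, the Debye mass matrix.

Write $q^2+P=X+\delta P$, where $X$ is the infinite-volume part,

$$
X(q^2)=q^2\left[1+M^2\int_0^1du\,\frac{u(1-u)}{m^2+u(1-u)q^2}\right]. \tag{3.4}
$$

The rest, $\delta P$, consists of $j/k_4$ and the terms $n\ne0$ of (3.3), which we call $\delta I$. At large $q$ these terms come from the endpoints of the $u$ integral. Changing variables to $\Delta$ at each endpoint gives

$$
\delta I_{ww'}=\frac{\sigma_w+\sigma_{w'}}{q^2}+O(|q|^{-3}),\qquad \sigma_w=\frac1{2\pi}\sum_{n\ne0}K_0(|n|mL)\,\zeta_w^n. \tag{3.5}
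$$

The error estimate uses $|e^{inuk_4L}-1|\le u|nq|L$ near $u=0$, and its counterpart near $u=1$. With $\sigma=\sum_w\sigma_w$, we also have $\partial\mathcal V_F/\partial m^2=-\rho\sigma$.

### 3.1 Transverse integration and mass renormalization

Let $\gamma_E$ be Euler's constant, and define

$$
f(X)=\frac{X}{8\pi}\Big(1-\ln\frac X{\mu^2}\Big),\qquad \mu^2=2b\,e^{-\gamma_E}. \tag{3.6}
$$

We expand (2.6) in the number of insertions of $\hat\Pi$.

**No insertion.** Each of the two polarizations gives $\frac12\int_\perp\ln k^2=f(q^2)$, up to a polynomial in $q$ that produces no $L$ dependence.

**One insertion.** This term is $\frac12\,{\rm tr}\int_q\int_\perp(\Pi_{\mu\mu}+j/k_4)/k^2$, and hard momenta matter in it. For the $j$ term we use

$$
\int\frac{d^3k}{(2\pi)^3}\frac1{k^2}=-\frac{|k_4|}{4\pi},\qquad \sum_{k_4}{\rm sign}\,k_4=\zeta(0,\xi_\alpha)-\zeta(0,1-\xi_\alpha)=1-2\xi_\alpha .
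$$

It equals

$$
\frac1{4\pi L}\sum_\alpha j_\alpha\big(\xi_\alpha-\tfrac12\big). \tag{3.7}
$$

This has the form of the known Polyakov-loop insertion term [4]. Its sign and coefficient agree with eq. (26) of the first paper in [5], in Feynman gauge.

In $\Pi_{\mu\mu}$, a line in a higher Landau level has range $b^{-1/2}$. If the gluon is soft, such a line gives one of the relative $O(g^2)$ corrections of Section 2.1. If the gluon is hard, the $L$-dependent part is a local self-energy on the other line, which must be in the LLL. This only rescales the fermion field and shifts its mass.

If both lines are in the LLL, the transverse vertices vanish. The two longitudinal vertices give the form factor $e^{-k_\perp^2/2b}$ [6,10]. For $q^2\ll b$ we obtain

$$
\frac12\int_\perp\frac{e^{-k_\perp^2/2b}}{k_\perp^2+q^2}\Big(P-\frac j{k_4}\Big)=f'(q^2)\Big(P-\frac j{k_4}\Big). \tag{3.8}
$$

**Two or more insertions.** By Section 2.1, only soft momenta contribute at order $g^0$. The sum is

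$$
\frac12\int_\perp\Big[\ln\Big(1+\frac P{k^2}\Big)-\frac P{k^2}\Big]=f(q^2+P)-f(q^2)-f'(q^2)P. \tag{3.9}
$$

Adding the pieces, we get one free polarization, the term (3.7), and

$$
{\rm tr}\int_q\big[f(X+\delta P)-f'(q^2)\,j/k_4\big].
$$

**The mass.** From now on $m$ is the pole mass of the LLL fermion in infinite volume. Choose a cutoff $Q$ between the soft and hard scales. The self-energy from higher levels and from $|q|>Q$ is local. It enters the potential and the pole mass in the same way, and so it drops out.

For $|q|<Q$, the longitudinal gluon propagator is $\delta_{cd}/(k_\perp^2+X)$, up to $q_cq_d$ terms that vanish on shell. Its transverse integral with the form factor is $2f'(X)$. The Dirac algebra gives $\gamma_cS(p')\gamma_c=2m/(p'^2+m^2)$. At $p=(0,im)$, the angular average of $1/(p'^2+m^2)$ is $1/(|q|\sqrt{q^2+4m^2})$. Therefore

$$
\delta m^2(Q)=8g^2C_{\mathcal R}\,m^2\int_{|q|<Q}\frac{d^2q}{(2\pi)^2}\,\frac{f'(X)}{|q|\sqrt{q^2+4m^2}}. \tag{3.10}
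$$

For QED, with $X=q^2$ and $Q\sim\mu$, this reproduces the leading double logarithm $\delta m=(\alpha_{\rm em}m/4\pi)\ln^2(b/m^2)$ of [13].

Expressing $\mathcal V_F$ through the pole mass adds $\rho\sigma\,\delta m^2$ to the potential. We assign the free polarization and ${\rm tr}\int_qf(X)$ to $\mathcal V_{\rm gl}$. What is left is

$$
\boxed{\begin{aligned}\mathcal V_{\rm int}={}&\lim_{Q\to\infty}\Big\{{\rm tr}\!\int_{q,\;|q|<Q}\!\Big[f(X+\delta P)-f(X)-f'(q^2)\frac j{k_4}\Big]+\rho\,\sigma\,\delta m^2(Q)\Big\}\\&+\frac1{4\pi L}\sum_\alpha j_\alpha\big(\xi_\alpha-\tfrac12\big).\end{aligned}} \tag{3.11}
$$

The limit exists, for three reasons:

- By (3.5), the term linear in $\delta I$ has the tail $-8g^2\rho m^2C_{\mathcal R}\,\sigma f'(X)/q^2$. The counterterm cancels it.
- The term linear in $j$ is $[f'(X)-f'(q^2)]\,j/k_4=O(1/q^2k_4)$, which is summable.
- Higher terms are $O(\delta P^2/q^2)$, which is also summable.

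Where $X+\delta P$ has a negative eigenvalue, (3.11) has the usual imaginary part of an unstable background. We then take the real part.

### 3.2 The gluon term and its two limits

The free polarization gives half of the GPY potential, which is the $1$ in (1.3). For the other one, Poisson summation gives

$$
{\rm tr}\int_qf(X)=\sum_{n\ne0}\tilde f(|n|L)\,{\rm tr}_{\rm adj}\Omega^n,
$$

where $\tilde f$ is the two-dimensional Fourier transform of $f(X(q^2))$.

By (3.4), $X$ is positive for $q^2>0$, and ${\rm Im}\,X$ has the sign of ${\rm Im}\,q^2$. So $f(X)$ is analytic away from the negative axis, and it obeys a subtracted dispersion relation. The subtractions do not affect $\tilde f(r)$ for $r>0$, and $1/(q^2+s)$ transforms to $K_0(r\sqrt s)/2\pi$. Thus $\tilde f(r)=-G(r)/2\pi^2r^4$, with

$$
\boxed{G(r)=\frac{r^4}{8}\int_0^\infty ds\,Y(s)\,K_0(r\sqrt s),\qquad Y(s)=8\,{\rm Im}\,f\big(X(-s+i0)\big).} \tag{3.12}
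$$

This completes the derivation of (1.3). For $M=0$ we have $Y=s$ and $G=1$.

**Massless fermions.** On the thermal circle at $\Omega=1$ we have $j=0$, and $P\to M^2$ as $m\to0$. Then $\mathcal V_{\rm int}=0$ and $Y=(s-M^2)\,\theta(s-M^2)$, so that

$$
G(r)=\tfrac12(Mr)^2K_2(Mr).
$$

This gives (1.4). For $M\gg T$, half of the gluon pressure disappears. For $M\ll T$, the first correction to the pressure is $-(N^2-1)M^2T^2/24$.

The latter is a two-loop term, whereas [6] found that the two-loop term vanishes in the chiral limit. The difference is the constant $1/\pi$ in $\pi_{cc}$, which is absent from eq. (8) of the first paper in [6]. Gauge invariance requires this constant. Without it the vacuum polarization would be $P(0)=-M^2$ for any $m>0$, and heavy fermions would not decouple.

**Heavy fermions.** Below the pair threshold $X(-s)$ is real and negative. Hence

$$
Y(s)=-X(-s)=s\Big[1+\kappa\Big(1+\frac{s}{5m^2}+\cdots\Big)\Big],\qquad s<4m^2. \tag{3.13}
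$$

This is exactly linear in $\kappa$. The region $s>4m^2$ contributes to $G$ only at order $e^{-2mr}$, up to powers of $mr$ and a factor $\ln(\mu/m)$. Using $\int_0^\infty ds\,s^lK_0(r\sqrt s)=2^{2l+1}(l!)^2/r^{2l+2}$, we find

$$
G(r)\simeq1+\kappa\Big[1+\frac{16}{5(mr)^2}+O\big((mr)^{-4}\big)\Big]. \tag{3.14}
$$

The leading term has a simple meaning. One polarization has the inverse propagator $k_\perp^2+(1+\kappa)q^2$, as in [9]. It moves across the field with speed $(1+\kappa)^{-1/2}$, so its density of states is larger by the factor $1+\kappa$.

In QED, (3.14) gives the extra pressure $\kappa\pi^2T^4/90=\pi\alpha_{\rm em}T^4|eB|/270m^2$. This is eq. (36) of Gies [11].

### 3.3 The interaction term for heavy fermions

We now bound $\mathcal V_{\rm int}$ for large $z=mL$ and fixed $\kappa$. Set $m=1$, and let $\epsilon$ stand for $e^{-z}$ times a polynomial in $z$.

Since $\varphi(y)\le C(1+y)e^{-y}$, the endpoint estimates behind (3.5) give $|\delta I|\le\epsilon/(1+q^2)$. They also bound the error in (3.5) by $\epsilon/|q|^3$.

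The quantity $j_\alpha$ and its gradient are $O(\epsilon)$, because $g^2\rho$ is fixed. Weyl symmetry makes $j_\alpha$ vanish at $\xi_\alpha=0$. Hence $|j_\alpha/k_4|\le\epsilon/(1+|k_4|)$ for every holonomy.

For $|q|\le1$, these bounds give $|f(X+\delta P)-f(X)|\le\epsilon(\ln\mu+|\ln\epsilon|)$. The subtraction $f'(q^2)j/k_4$ has only an integrable logarithm there. For $|q|>1$, each of the three convergence estimates below (3.11) carries a factor $\epsilon$. We conclude that, uniformly in $\Omega$,

$$
L^4|\mathcal V_{\rm int}|\le{\rm poly}(z)\,e^{-z}\ln(\mu/m). \tag{3.15}
$$

## 4 Massive QCD(adj) and the saturation of center stabilization

Let $\mathcal R={\rm adj}$ and $\eta=+1$, and define

$$
h=\lfloor N/2\rfloor,\qquad t_n={\rm tr}\,\Omega^n,\qquad x=\frac{N_fb}{m^2}=\frac{12\pi^2\kappa}{\lambda},\qquad A_n=x\,(nz)^3K_1(nz).
$$

Up to a holonomy-independent term, (1.3) reads

$$
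\pi^2L^4\,\mathcal V=\sum_{n\ge1}\big[A_n-1-G(nL)\big]\frac{|t_n|^2}{n^4}+\pi^2L^4\,\mathcal V_{\rm int}. \tag{4.1}
$$

At $B=0$, the first trace to condense as $L$ grows is $t_h$ [14]. This suggests sending $\lambda\to0$ with $\kappa$ and $A\equiv A_h$ fixed. Then $Z=hz$ grows like $\ln(1/\lambda)$, and

$$
A_n\simeq A\,(n/h)^{5/2}e^{(h-n)z}.
$$

The expansion of Section 2 remains valid for this slow growth of $z$. Winding propagators decay with $L$, so the omitted terms in $L^4\mathcal V$ acquire at most powers of $z$. These are only logarithms of $\lambda$.

By (3.14), $G(nL)\to1+\kappa$ uniformly in $n$. By (3.15), $L^4\mathcal V_{\rm int}$ vanishes like $\lambda^{1/h}$ times logarithms. The fermion terms with $n>h$ vanish as well. Therefore

$$
\pi^2L^4\,\mathcal V=\sum_{n<h}A_n\frac{|t_n|^2}{n^4}+A\frac{|t_h|^2}{h^4}-(2+\kappa)\,\mathcal S(\Omega)+o(1),\qquad \mathcal S=\sum_{n\ge1}\frac{|t_n|^2}{n^4}. \tag{4.2}
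$$

The coefficients in the first sum diverge, while the other terms stay bounded. The global minima therefore approach the set

$$
\mathcal M=\{t_1=\dots=t_{h-1}=0\},
$$

and they minimize the remaining terms on it.

On $\mathcal M$, Newton's identities give the elementary symmetric functions $e_1=\dots=e_{h-1}=0$ and $e_h=(-1)^{h-1}t_h/h$. In $SU(N)$ we also have $e_{N-n}=\bar e_n$. So $t_h$ determines the spectrum of $\Omega$, and $t_h=0$ is the $\mathbb Z_N$-symmetric point. Let $\mathcal S_0$ be the value of $\mathcal S$ there, and define

$$
c_N=\sup_{\Omega\in\mathcal M,\ t_h\ne0}\frac{h^4\,[\mathcal S(\Omega)-\mathcal S_0]}{|t_h|^2}. \tag{4.3}
$$

If $A>c_N(2+\kappa)$, the symmetric point is the unique, nondegenerate minimum of the limiting potential. If $A<c_N(2+\kappa)$, some point with $t_h\ne0$ lies strictly lower. The transition is therefore at

$$
x\,Z^3K_1(Z)=c_N(2+\kappa). \tag{4.4}
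$$

Dividing by $x$ gives (1.5). It remains to show that $c_N$ is finite and positive.

**Even $N$.** On $\mathcal M$ the characteristic polynomial is $y^{2h}-2\cos(\phi/2)\,y^h+1$ for some angle $\phi$. Only the traces $t_{lh}$ are nonzero, and $|t_{lh}|^2=2h^2(1+\cos l\phi)$. We may take $u=\pi-\phi\in[0,\pi]$. Using

$$
\sum_{l\ge1}\frac{\cos l\phi}{l^4}=\frac{\pi^4}{90}-\frac{\phi^2(2\pi-\phi)^2}{48},
$$

the ratio in (4.3) becomes

$$
\frac{u^2(2\pi^2-u^2)}{48\,(1-\cos u)}.
$$

Its numerator and denominator vanish at $u=0$. The quotient of their derivatives is

$$
\frac{u(\pi^2-u^2)}{12\sin u}=\frac{\pi^2}{12}\prod_{l\ge2}\Big(1-\frac{u^2}{l^2\pi^2}\Big)^{-1},
$$

which is strictly increasing. Hence the ratio is increasing too. Its maximum, at $u=\pi$, is $c_N=\pi^4/96$. The transition is first order: $|t_h|$ jumps from $0$ to $N$, and $\mathbb Z_N$ breaks to $\mathbb Z_{N/2}$.

**Odd $N$.** Near $t_h=0$ the eigenvalues are distinct, so $\mathcal S$ is a smooth function of $t_h$. The center acts by $t_h\to e^{2\pi ih/N}t_h$ and forbids a linear term. The ratio in (4.3) is thus bounded near $t_h=0$, and by compactness it is bounded everywhere.

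For a lower bound, displace the $i$-th eigenphase by $\delta\cos(2\pi hi/N)$. This direction is tangent to $\mathcal M$. To leading order, $|t_n|=nN\delta/2$ for $n\equiv\pm h$ mod $N$, and $|t_n|^2=N^2(1-n^2\delta^2/2)$ for $n\equiv0$. With $\theta=\pi h/N$, summing over $n$ gives

$$
\mathcal S-\mathcal S_0\simeq\frac{\pi^2\delta^2}{4}\Big(\frac1{\sin^2\theta}-\frac13\Big).
$$

Therefore $c_N\ge\theta^2(\sin^{-2}\theta-\tfrac13)>1$. We have not evaluated $c_N$ in closed form for odd $N$. It is a pure number and does not affect the field dependence below.

### 4.1 How far can the field push the phase boundary?

Let $Z_\infty$ be the large solution of $Z^3K_1(Z)=c_N\lambda/12\pi^2$, so that

$$
Z_\infty=\ln\frac1\lambda+\frac52\ln\ln\frac1\lambda+O(1).
$$

Since $Z^3K_1(Z)\simeq\sqrt{\pi/2}\,Z^{5/2}e^{-Z}$, the boundary (4.4) is

$$
\boxed{\lfloor N/2\rfloor\,mL_c=Z_\infty-\ln\Big(1+\frac2\kappa\Big)+o(1).} \tag{4.5}
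$$

The same minimization applied to the one-loop potential has $2$ in place of $2+\kappa$. It gives

$$
\lfloor N/2\rfloor\,mL_c^{\text{1-loop}}=Z_\infty+\ln\frac\kappa2+o(1). \tag{4.6}
$$

The two agree for $\kappa\ll1$ and separate near $N_f|eB|=24\pi^2m^2/\lambda$. Consider a circle with $Z=Z_\infty+d$, for any fixed $d\ge0$. The one-loop potential predicts that the center symmetry is restored once $\kappa>2e^d$. According to (4.5), it remains broken at every fixed $\kappa$, however large.

This conclusion does not depend on our choice of mass and coupling. By (3.10) and the hard mass shift, $m$ differs from the zero-field pole mass by a relative amount $O(\lambda\ln^2\lambda)$. The couplings at the scales $m$ and $\sqrt b$ differ by a relative amount $O(\lambda\ln\lambda)$. Either change affects (4.5) only at order $o(1)$.

## 5 Comments on the range of validity

These results are derived in resummed perturbation theory. The parameter $\kappa$ is arbitrary, but it is held fixed as $\lambda\to0$. We have not shown that the error estimates are uniform as $\kappa\to\infty$ or $N\to\infty$.

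Some restriction on $\kappa$ is necessary. At large $\kappa$, (3.10) contains a term $\delta m/m\sim\lambda\ln(1/\lambda)\ln\kappa$. When this is of order one, the mass is governed by magnetic catalysis [9] and a further resummation is needed. The literal limit $B\to\infty$ at fixed quark mass lies in that regime. Catalysis raises the mass, so we expect it to work against center stability, but we do not derive this.

The low-energy theory at $\kappa\gtrsim1$ is also not isotropic Yang–Mills theory. Its $F_{34}^2$ term is multiplied by $1+\kappa$ [9]. A lattice test of (4.5) would have to resolve the magnetic length at fields with $N_f|eB|\gtrsim24\pi^2m^2/\lambda$.

## 6 Conclusion and future work

We have obtained the following results.

- The Wilson-line potential in a strong magnetic field, through next-to-leading order and to all orders in $g^2|eB|$, is given by (1.3), (3.11) and (3.12).
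- The gluon term depends on the field. Massless fermions give one polarization the mass $M$, which leads to the pressure (1.4). Heavy fermions multiply the GPY potential by $1+\kappa/2$.
- In QCD(adj), the boundary of the center-symmetric phase is (4.5). Its one-loop growth with the field saturates at $\lfloor N/2\rfloor mL=Z_\infty$.

Two questions remain open.

- Resumming the powers of $\lambda\ln(1/\lambda)\ln\kappa$ would follow the phase boundary into the catalysis regime.
- Monopole-instantons in the center-symmetric phase are deformed by the anisotropy. Their action would determine how the mass gap depends on the field.
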